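\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\title[SMALL NOISE ASYMPTOTICS FOR LYAPUNOV EXPONENTS]{SMALL NOISE ASYMPTOTICS FOR LYAPUNOV EXPONENTS OF LINEAR STOCHASTIC SYSTEMS WITH ARBITRARY DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small noise asymptotics for the top Lyapunov exponent $\lambda(\eps)$ of the It\^o system $dx=Ax\,dt+\eps\sum B_jx\,dW_j$, in any dimension and for arbitrary real matrices. Fractional powers of $\eps$ have been known since the 1980s to occur when the drift is a Jordan block and the noise is non-degenerate. We show that in general $\lambda(\eps)$ is either constant for small $\eps$, or equal to $\lambda(0)+c\,\eps^{\alpha}+o(\eps^{\alpha})$. The number $\alpha$ is rational and is given by an explicit condition on traces of words in the coefficients. The constant $c$ is the Lyapunov exponent of a limit system, and it is positive whenever $\alpha$ is not an even integer. No irreducibility or hypoellipticity is assumed. The formula for $\alpha$ shows that damped modes can change the power, and that every positive rational number occurs.
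\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on Lyapunov exponents of linear stochastic systems}
Let $A,B_1,\dots,B_m$ be real $n\times n$ matrices and let $W_1,\dots,W_m$ be independent standard Brownian motions. We consider the It\^o equation
\begin{equation}\label{sys}
dg_t=Ag_t\,dt+\eps\sum_{j=1}^m B_jg_t\,dW_j,\qquad g_0=I,\quad \eps>0.
\end{equation}
Its stability is measured by the top Lyapunov exponent and by the mean square exponent,
$$\lambda(\eps)=\lim_{t\to\infty}\frac1t\log\|g_t\|=\inf_{t>0}\frac1t\,\EE\log\|g_t\|,\qquad \mu(\eps)=\lim_{t\to\infty}\frac1{2t}\log\EE\|g_t\|^2,$$
the first limit being almost sure. We have $\lambda(\eps)\le\mu(\eps)$, and at $\eps=0$ both numbers equal
$$s=\max\{\mathrm{Re}\,z : z\textrm{ is an eigenvalue of }A\}.$$
The exponent $\mu(\eps)$ is elementary, since $2\mu(\eps)$ is the largest real part of an eigenvalue of $A\otimes I+I\otimes A+\eps^2\sum B_j\otimes B_j$. By contrast, Khasminskii's formula \cite{Kh67} expresses $\lambda(\eps)$ through a stationary measure on the projective space, which is rarely known. A classical problem is to find the leading term of $\lambda(\eps)-s$ as $\eps\to0$. When $s=0$, this term decides whether weak noise makes the system stable or unstable.

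\medskip

In the plane, this problem was studied by E.~I.~Auslender and G.~N.~Mil'shtein \cite{AM}, by L.~Arnold, G.~Papanicolaou and V.~Wihstutz \cite{APW}, and by E.~Pardoux and V.~Wihstutz \cite{PaW}. The closest work to ours is that of M.~Pinsky and V.~Wihstutz \cite{PW}. For a nilpotent Jordan block and a non-degenerate noise, they showed that an anisotropic rescaling of the coordinates leads to a fractional power, which is $\eps^{2/3}$ in the plane. P.~Baxendale and L.~Goukasian extended their method to random coefficients and to planar Hamiltonian systems \cite{BG1,BG2}. The same power appears at the band edges of the Anderson model \cite{DG}, and the scaling functions for $2\times2$ matrices close to the identity are computed in \cite{CLTT}. In higher dimension, C.~Sadel and H.~Schulz-Baldes \cite{SS} obtained perturbative expansions under a coupling hypothesis on the noise, and J.~Bedrossian and C.-H.~Wu \cite{BW} proved a quantitative dichotomy under hypoellipticity assumptions.

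\medskip

We know of no result which gives the power of $\eps$, or even the existence of a leading power, for general matrices. The drift may have several Jordan blocks with different sizes and frequencies, together with damped modes, and the noise may couple them in a very degenerate way. The purpose of this paper is to treat this general case.

\subsection{Statement of the main results}
Let $\Pi$ be the spectral projection of $A$ associated with the eigenvalues of real part $s$. We call $\Ran\Pi$ the critical subspace and $\Ker\Pi$ the damped subspace. Let $N$ be the nilpotent part of $A$ on $\Ran\Pi$, extended by zero on $\Ker\Pi$, and set $S=A-s-N$. A \emph{word} is a finite product of the \emph{letters}
$$S,\qquad N,\qquad \Pi B_j,\qquad (1-\Pi)B_j,\qquad 1\le j\le m.$$
For a word $w$, let $b(w)$ be the number of letters of the last two kinds, and let
$$\tau(w)=\#\{\textrm{letters }N\}+\tfrac12\,\#\{\textrm{letters }\Pi B_j,\ 1\le j\le m\}.$$
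We define
\begin{equation}\label{alpha}
\alpha=\inf\Big\{\frac{b(w)}{\tau(w)} : \tau(w)>0,\ \tr w\neq0\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. We shall see that words of length at most $n^2$ suffice, so that $\alpha$ is a positive rational number or $+\infty$.

\begin{theorem}\label{th1}
Let $A,B_1,\dots,B_m$ be arbitrary real matrices. If $\alpha=+\infty$, then $\lambda(\eps)=\mu(\eps)=s$ for all small $\eps$. Otherwise there exist $c_1\in\rr$ and $c_2>0$ such that, as $\eps\to0$,
\begin{equation}\label{main}
\lambda(\eps)=s+c_1\eps^{\alpha}+o(\eps^{\alpha}),\qquad \mu(\eps)=s+c_2\eps^{\alpha}+o(\eps^{\alpha}).
\end{equation}
If $\alpha$ is not an even integer, then $c_1>0$.
\end{theorem}

\noindent\textit{Remark.} For an irreducible system, $c_1$ and $c_2$ are the two exponents of the explicit system (\ref{limit}) below, which does not depend on $\eps$. The general case is obtained by taking a maximum over the irreducible factors. When $\alpha$ is an even integer, $c_1$ may have either sign or vanish, as one sees already for $A=0$, where $\lambda(\eps)=\eps^2\lambda(1)$. If it vanishes, we do not identify the next term.

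\medskip

Much of the literature concerns Stratonovich noise and undamped systems. In that setting the alternative is complete.

\begin{theorem}\label{th2}
Assume that all the eigenvalues of $A$ have real part $s$, and let $\lambda^{\circ}(\eps)$ be the top Lyapunov exponent of \emph{(\ref{sys})} understood in the Stratonovich sense. Then either $\lambda^{\circ}(\eps)=s$ for all $\eps$, or
$$\lambda^{\circ}(\eps)=s+c\,\eps^{\alpha}+o(\eps^{\alpha}),\qquad c>0,$$
where $\alpha\in(0,2]$ is given by \emph{(\ref{alpha})}.
\end{theorem}

\subsection{Example of a system destabilized through a damped mode}
Consider
\begin{equation}\label{ex}
dx_1=x_2\,dt,\qquad dx_2=\eps x_3\,dW,\qquad dx_3=-x_3\,dt+\eps x_1\,dW.
\end{equation}
The compression of this system to the critical plane $\{x_3=0\}$ contains no noise. In terms of matrix units, the letters are $S=-e_{33}$, $N=e_{12}$, $\Pi B=e_{23}$ and $(1-\Pi)B=e_{31}$. A word with $\tau>0$ and non-zero trace must go around the cycle $e_{12}e_{23}e_{31}$, for which $b=2$ and $\tau=3/2$. Hence $\alpha=4/3$. The limit system is $dy_1=y_2\,dt$, $dy_2=2^{-1/2}y_1\,dW$, whose exponent is known \cite{DG,CLTT}. We obtain
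$$\lambda(\eps)\sim\frac{3^{1/3}\sqrt{\pi}}{2\,\Gamma(1/6)}\,\eps^{4/3}.$$

Longer cycles produce every positive rational number. Given integers $p\ge2$ and $q\ge1$, take $n=p+q-1$ and a basis $(e_i)$ with $e_{n+1}=e_1$. Set $Ae_i=e_{i+1}$ for $2\le i\le q$, $Ae_i=-e_i$ for $q+2\le i\le n$, and $Be_i=e_{i+1}$ for $i\notin[2,q]$, all other images being zero. One turn around the cycle has $b=p$ and $\tau=q$, so that $\alpha=p/q$.

\subsection{Comments on the exponent and on the proof}
If $A$ is a nilpotent Jordan block of size $n$ and some $B_j$ has a non-zero lower left entry, the word $N^{n-1}B_j$ gives the Pinsky--Wihstutz scaling $\alpha=2/(2n-1)$. In general, since $c_2>0$, one can also read $\alpha$ from the eigenvalues of the matrix which governs the second moments. Theorem~\ref{th1} thus says that a mean square instability whose order is not an even power of $\eps$ is always accompanied by an almost sure instability of the same order.

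When damped modes are present, the choice of the stochastic integral matters. In (\ref{ex}), the Stratonovich correction $\frac12\eps^2B^2$ gives the drift the eigenvalues $\pm\eps/\sqrt2$. We do not treat the Stratonovich equation with damped modes, except of course when $\sum B_j^2=0$.

The proof starts from the rescaling idea of \cite{PW}. Here the rescaling is produced by a filtration built from the words, and it is followed by Khasminskii's averaging method \cite{Kh68}. The main difficulty is to exchange the limits $\eps\to0$ and $t\to\infty$, because the limit system may be reducible even when (\ref{sys}) is not. The continuity theorems for Lyapunov exponents \cite{FK,AEV}, and their recent quantitative forms \cite{LV,Ba}, deal with perturbations of a law on invertible matrices, whereas the damped modes make our limit singular. Near reducible systems the exponent can moreover vary as slowly as an inverse logarithm \cite{CGG}. We get around this by matching two logarithmic scales. A polynomial rate in the averaging allows us to follow the limit system during $K\log(1/\eps)$ units of rescaled time, for any fixed $K$. The irreducibility of the original system allows us to concatenate such periods, at a cost $O(\log(1/\eps))$ which does not depend on $K$.

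\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

Multiplying $g_t$ by $e^{-st}$, we assume that $s=0$. The parameter $\eps$ is small, and constants denoted by $C$ do not depend on it. The classical results (A)--(E) that we use are stated in Section~\ref{classical}.

\subsection{Reduction to irreducible systems}\label{red}
If $\tr w\ne0$, then by (A) there are words $w_1,\dots,w_k$ of length at most $n^2$, with non-zero traces, such that $b(w)=\sum b(w_i)$ and $\tau(w)=\sum\tau(w_i)$. The infimum (\ref{alpha}) is therefore attained on a word of length at most $n^2$, unless it is infinite. It is positive, because a word with $b=0$ and $\tau>0$ is nilpotent. By considering the powers of a word, we also see that the condition $\tr w\neq0$ in (\ref{alpha}) can be replaced by the condition that $w$ is not nilpotent.

Choose a composition series of $\rr^n$ for the unital algebra $\mathcal A$ generated by $A$ and the $B_j$. By (B), $\lambda(\eps)$ is the largest of the exponents of the irreducible factors. The same holds for $\mu(\eps)$, since $\EE(g_t\otimes g_t)$ is block triangular and its mixed diagonal blocks are controlled by the Cauchy--Schwarz inequality. On a factor where $\Pi=0$, all the words with $\tau>0$ vanish, and $\mu(\eps)$ tends to a negative limit. Such factors play no role. On the other factors, $\Pi$, $N$ and $S$ induce the corresponding objects, because they are polynomials in $A$. A word is nilpotent exactly when it is nilpotent on every factor, so $\alpha$ is the minimum of the numbers $\alpha$ attached to these factors. It is thus sufficient to prove the theorems when $\mathcal A$ acts irreducibly, which we assume from now on.

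The words span $\mathcal A$. The form $\tr(XY)$ is non-degenerate on $\mathcal A$, since its kernel is a nil ideal. If $\alpha=+\infty$, it follows that $N=0$ and $\Pi B_j=0$. Then $\Ker\Pi$ is invariant, so $\Pi=I$, $B_j=0$ and $\lambda(\eps)=\mu(\eps)=0$. We now assume that $\alpha<+\infty$, and we set
$$\delta=\eps^{\alpha/2}.$$

\subsection{The limit system}\label{seclim}
Define the degree of a word by $\deg w=b(w)-\alpha\tau(w)$. The letters $S$, $N$, $\Pi B_j$, $(1-\Pi)B_j$ have degrees $0$, $-\alpha$, $1-\alpha/2$, $1$, and all degrees lie in a discrete group $\gamma\mathbb Z$, $\gamma>0$. Words of negative degree have zero trace. Fix a basis of $\mathcal A$ made of words. For each non-zero word $w$ we have $\tr(ww')\ne0$ for some $w'$ in this basis. The degrees of non-zero words are therefore bounded from below.

For $r\in\gamma\mathbb Z$, let $F_r$ be the span of the ranges of the words of degree at most $r$, the empty word included. This is an increasing filtration, equal to $\rr^n$ for $r\ge0$ and to $\{0\}$ for $r$ sufficiently negative. A letter of degree $d$ maps $F_r$ into $F_{r+d}$. The operators $\Pi$ and $\Omega=S\Pi$ are semisimple and are polynomials in $S$. We can thus write $F_r=F_{r-\gamma}\oplus V^r$, with $V^r$ invariant under $\Pi$ and $\Omega$. Let $h_\eps$ be the multiplication by $\eps^r$ on $V^r$. For a letter $X$ of degree $d$, we get
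\begin{equation}\label{graded}
\eps^dh_\eps^{-1}Xh_\eps=\bar X+O(\eps^{\gamma}),\qquad \bar XV^r\subset V^{r+d}.
\end{equation}
If $\bar w$ is obtained from a word $w$ by replacing each letter $X$ by $\bar X$, then
\begin{equation}\label{traces}
\tr\bar w=\tr w\qquad\textrm{when }\deg w=0.
\end{equation}
For a solution $x=g_tx_0$, write $h_\eps^{-1}x=(y,z)\in\Ran\Pi\oplus\Ker\Pi$. The equation becomes
\begin{equation}\label{yz}
\begin{aligned}
dy&=(\Omega+\delta^2N_\eps)y\,dt+\delta\sum_j(P_jy+Q_jz)\,dW_j,\\
dz&=Dz\,dt+\sum_j(R_jy+T_jz)\,dW_j.
\end{aligned}
\end{equation}
By (\ref{graded}), the matrices $N_\eps,P_j,Q_j,D,R_j,T_j$ converge at the rate $O(\eps^\gamma)$ to limits $\bar N,\bar P_j,\bar Q_j,\bar D,\bar R_j,\bar T_j$. Both $N_\eps$ and $\bar N$ commute with $\Omega$. The matrix $\bar D$ preserves the grading and has the same eigenvalues as the restriction of $A$ to $\Ker\Pi$, whereas $\bar T_j$ raises the degree by one.

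We fix a scalar product for which $\Ran\Pi\perp\Ker\Pi$, the matrix $\Omega$ is skew-symmetric, and
\begin{equation}\label{norm}
\langle\bar Dz,z\rangle\le-4\kappa|z|^2,\qquad\sum_j\|\bar T_j\|^2\le\frac{\kappa}{20},
\end{equation}
for some $\kappa>0$. To obtain (\ref{norm}), we make the spaces $V^r\cap\Ker\Pi$ orthogonal, choose on each of them a norm in which $\bar D$ is strictly dissipative, and multiply this norm by $\eta^r$ with $\eta>0$ small.

For $k\ge1$, $\mathbf j=(j_1,\dots,j_k)$ and $\mathbf t\in\rr_+^{k-1}$, define $E_{\mathbf j}(\mathbf t)=\bar P_{j_1}$ if $k=1$, and
$$E_{\mathbf j}(\mathbf t)=\bar Q_{j_1}e^{t_1\bar D}\bar T_{j_2}e^{t_2\bar D}\cdots\bar T_{j_{k-1}}e^{t_{k-1}\bar D}\bar R_{j_k}e^{-(t_1+\dots+t_{k-1})\Omega}$$
if $k\ge2$. These operators on $\Ran\Pi$ shift the degree by $k-\alpha/2$, so they vanish for large $k$. We set
\begin{equation}\label{cov}
\mathcal C=\sum_{k\ge1}\lim_{U\to\infty}\frac1U\int_0^U\sum_{\mathbf j}\int_{\rr_+^{k-1}}\big(e^{-u\Omega}E_{\mathbf j}(\mathbf t)e^{u\Omega}\big)^{\otimes2}\,d\mathbf t\,du.
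\end{equation}
The $k$-th term is a non-negative symmetric tensor. Its range is the space $\mathcal E_k$ spanned by the operators $e^{-u\Omega}E_{\mathbf j}(\mathbf t)e^{u\Omega}$, since a non-negative trigonometric polynomial with zero mean vanishes. We can therefore write $\mathcal C=\sum_\ell C_\ell\otimes C_\ell$, where the $C_\ell$ run through suitable bases of the spaces $\mathcal E_k$. The \emph{limit system} is the It\^o equation on $\Ran\Pi$
\begin{equation}\label{limit}
d\Gamma_t=\bar N\Gamma_t\,dt+\sum_\ell C_\ell\Gamma_t\,dW'_\ell,\qquad\Gamma_0=I,
\end{equation}
driven by independent Brownian motions $W'_\ell$. We call $c_1$ its top Lyapunov exponent and $c_2$ its mean square exponent. The law of $\Gamma$ depends only on $\bar N$ and $\mathcal C$. It is thus invariant under conjugation by $e^{u\Omega}$.

The theorems rest on the following proposition, which is proved in Section~\ref{secprop}. We write $O=e^{\delta^{-2}\Omega}$, an orthogonal matrix.

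\begin{proposition}\label{prop}
There exist $\beta>0$ and invertible matrices $H_\eps$, with $\|H_\eps\|\|H_\eps^{-1}\|\le\eps^{-1/\beta}$, such that $G_t=H_\eps^{-1}g_tH_\eps$ has the following properties for small $\eps$.
\begin{itemize}
\item[(i)] $\EE\|G_{\delta^{-2}}\|^4\le C$.
\item[(ii)] The matrices $G_{\delta^{-2}}$ and $\Gamma_1$ can be coupled so that
$$\PP\big(\|G_{\delta^{-2}}-O\Gamma_1\Pi\|>\eps^\beta\big)\le\eps^\beta.$$
\item[(iii)] If $1\le L\le\delta^{-1/2}$, then $\log^-\|G_{L\delta^{-2}}\|\le\xi+\xi'$, where $\xi,\xi'\ge0$, $\EE\xi^2\le CL^2$ and $\EE\xi'\le C\delta^{1/4}$.
\end{itemize}
\end{proposition}

\subsection{Asymptotics of the exponents}\label{asym}
Fix $K\ge1$, and set $L=\lceil K\log(1/\eps)\rceil$ and $t=L\delta^{-2}$. The matrix $G_t$ is a product $G^{(L)}\cdots G^{(1)}$ of independent copies of $G_{\delta^{-2}}$. We couple each $G^{(i)}$ with a copy $\Gamma^{(i)}$ of $\Gamma_1$ as in (ii), the pairs being independent. Then
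$$O^{-L}G_t=X'_L\cdots X'_1,\qquad X'_i=O^{-i}G^{(i)}O^{i-1}.$$
The matrices $X_i=O^{1-i}\Gamma^{(i)}\Pi O^{i-1}$ are independent copies of $\Gamma_1\Pi$, by the invariance of the law of $\Gamma$. With probability at least $1-L\eps^\beta$, we have
$$\max_{i\le L}\|X'_i-X_i\|\le\eps^\beta\le e^{-\beta L/(2K)}.$$
Lemma~\ref{pert} shows that $L^{-1}\log\|G_t\|\to c_1$ in probability. The positive part of this variable is bounded in $L^2$ by (i) and submultiplicativity, and its negative part is controlled by (iii). The expectations therefore converge, and
\begin{equation}\label{finite}
\big|\EE\log\|g_t\|-c_1L\big|\le\beta^{-1}\log(1/\eps)+o(L).
\end{equation}

We know that $t\lambda(\eps)\le\EE\log\|g_t\|$. To obtain a converse inequality, let $\theta$ and $M$ be given by Lemma~\ref{small} with $p=2\alpha+2$. Notice that $M$ does not depend on $K$. Let $g'$ be a copy of $g_t$ independent of $g_\theta$, and let $u$ be a unit top right singular vector of $g'$, chosen measurably. For any unit vector $x$,
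$$|g'g_\theta x|\ge\|g'\|\,|\langle u,g_\theta x\rangle|,$$
and the last factor exceeds $\eps^M$ outside an event of probability at most $\eps^p$. On this event we use instead $|g'g_\theta x|\ge\|g'^{-1}\|^{-1}\|g_\theta^{-1}\|^{-1}$. The coefficients of (\ref{sys}) are bounded, so
\begin{equation}\label{crude}
\EE\big(\log^+\|g_{t'}^{\pm1}\|\big)^2\le C(1+t')^2,\qquad t'\ge0.
\end{equation}
The Cauchy--Schwarz inequality then gives
$$\EE\log|g'g_\theta x|\ge\EE\log\|g_t\|-M\log(1/\eps)-Ct\eps^{p/2},$$
and the last term tends to zero. This estimate is uniform in $x$, so it can be iterated along a product of independent copies of $g'g_\theta$. The top exponent of this product is $(t+\EE\theta)\lambda(\eps)$. Hence
$$(t+\EE\theta)\lambda(\eps)\ge\EE\log\|g_t\|-M\log(1/\eps)-o(1).$$
Together with (\ref{finite}), the two inequalities yield
$$\limsup_{\eps\to0}\big|\delta^{-2}\lambda(\eps)-c_1\big|\le\frac{M+\beta^{-1}}{K}.$$
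Since $K$ is arbitrary, this proves the first formula in (\ref{main}).

For the second one, we observe that $e^{2\mu(\eps)\delta^{-2}}$ is the spectral radius of the positive linear map $X\mapsto\EE(G_{\delta^{-2}}^TXG_{\delta^{-2}})$ on symmetric matrices. Take a sequence $\eps\to0$ along which $O$ converges to some $O_*$. By (i) and (ii), this map converges to the analogous map associated with $O_*\Gamma_1\Pi$. The norm of a product of $k$ independent copies of $O_*\Gamma_1\Pi$ has the law of $\|\Gamma_k\|$, so the limit map has spectral radius $e^{2c_2}$. The continuity of the spectral radius gives $\delta^{-2}\mu(\eps)\to c_2$.

\subsection{Sign of the constants}\label{sign}
Let $\mathcal B$ be the algebra without unit generated by $\bar N$ and the $C_\ell$. We first show that $\mathcal B$ is not nilpotent. It is stable under conjugation by $e^{u\Omega}$, hence under the commutator with $\Omega$. Therefore $\mathcal J=\mathcal B\,\rr[\Omega]$ is an algebra, stable under left and right multiplication by $\Omega$, and $\mathcal J^k=\mathcal B^k\,\rr[\Omega]$. It contains $\bar N$, the $\bar P_j$ and the operators $E_{\mathbf j}(\mathbf t)e^{(t_1+\dots+t_{k-1})\Omega}$. By differentiating in $\mathbf t$, we find that it contains every product $\bar Q_jX\bar R_{j'}$, where $X$ is a monomial in $\bar D$ and the $\bar T_i$.

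Let $w$ be a word which realizes the minimum (\ref{alpha}). After a cyclic permutation, its leftmost letter is $N$ or some $\Pi B_j$. Then $\bar w=\Pi\bar w$, and an expansion in blocks shows that $\Pi\bar w\Pi\in\mathcal J$. By (\ref{traces}), this element has non-zero trace. Thus neither $\mathcal J$ nor $\mathcal B$ is nilpotent.

In particular, some monomial in $\bar N$ and the $C_\ell$ has non-zero trace. It contains some $C_\ell$, since $\bar N$ is nilpotent. With $d=\dim\Ran\Pi$, the Wiener chaos expansion of (\ref{limit}) gives
$$\EE(\tr\Gamma_t)^2=d^2+\sum_{k\ge1}\sum_{\ell_1,\dots,\ell_k}\int_{t_0+\dots+t_k=t}\big(\tr(e^{t_0\bar N}C_{\ell_1}e^{t_1\bar N}\cdots C_{\ell_k}e^{t_k\bar N})\big)^2\,dt_1\cdots dt_k,$$
where the $t_i$ are non-negative. This exceeds $d^2$ for some $t>0$. On the other hand, $\EE(\tr\Gamma_t)^2=\tr\EE(\Gamma_t\otimes\Gamma_t)\le d^2e^{2c_2t}$. Hence $c_2>0$.

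Assume now that $\alpha$ is not an even integer. Each $C_\ell$ shifts the degree by a non-zero amount $k-\alpha/2$, and is therefore nilpotent. As $\mathcal B$ is not nilpotent, it has an irreducible subquotient on which it does not vanish. Some $C_\ell$ is non-zero there, because $\bar N$ is nilpotent. On this subquotient, the Stratonovich coefficients $\bar N-\frac12\sum C_\ell^2$ and $C_\ell$ are traceless and act irreducibly. The group which they generate contains a non-trivial unipotent one-parameter subgroup, so it is unbounded. Lemma~\ref{furst} and (B) give $c_1>0$. This proves Theorem~\ref{th1}.

\subsection{The Stratonovich case}
Under the assumption of Theorem~\ref{th2}, we have $\Pi=I$ and there is no variable $z$. The reduction of Section~\ref{red} applies unchanged. The It\^o form of the equation has the additional drift $\frac12\eps^2\sum B_j^2$, which becomes $\frac12\delta^2\sum P_j^2$ in (\ref{yz}). As we check in Section~\ref{stratrem}, Proposition~\ref{prop} remains true when (\ref{limit}) is understood in the Stratonovich sense. The additional drift is $O(\eps^2)$ in the proof of Lemma~\ref{small}, where it changes nothing. Section~\ref{asym} thus gives $\lambda^\circ(\eps)=c\,\eps^\alpha+o(\eps^\alpha)$, where $c$ is the exponent of the Stratonovich limit system.

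Here $\tau(w)\ge b(w)/2$, so $\alpha\le2$. If $\alpha<2$, the argument of Section~\ref{sign} shows that $c>0$. If $\alpha=2$, then $\tr(Nw)=0$ for every word $w$, whence $N=0$ and $h_\eps=I$. The limit system has no drift, and the $C_\ell$ span the same space as the matrices $e^{-u\Omega}B_je^{u\Omega}$. They generate a Lie algebra $\mathfrak h$ which contains the $B_j$ and is normalized by $\Omega=A$. The Lie algebra $\mathfrak g=\mathfrak h+\rr A$ acts irreducibly. It is therefore the sum of its center and of the semisimple algebra $[\mathfrak g,\mathfrak g]$, which is contained in $\mathfrak h$.

Suppose that $[\mathfrak g,\mathfrak g]$ generates a bounded group. The center lies in a division algebra by Schur's lemma, so each of its elements is a real scalar plus the generator of a bounded group. It follows that the traceless parts of $A$ and of the $B_j$ are skew-symmetric for some scalar product. As $\tr A=0$, we get $\lambda^\circ(\eps)=0$ for all $\eps$. In the opposite case, complete reducibility shows that $[\mathfrak g,\mathfrak g]$ generates an unbounded group on some irreducible subquotient for $\mathfrak h$. Removing the scalar parts of the $C_\ell$ on this subquotient multiplies the solution by the exponential of a centered Brownian motion, which does not change the exponent. Lemma~\ref{furst} gives $c>0$. This proves Theorem~\ref{th2}.

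\section{Proof of Proposition~\ref{prop}}\label{secprop}

\subsection{Moment estimates}
Let $2\le q\le16$. By (\ref{norm}), for small $\eps$ we have $\langle Dz,z\rangle\le-3\kappa|z|^2$ and $\sum\|T_j\|^2\le\kappa/15$. The It\^o drift of $|z|^q$ along (\ref{yz}) is then at most
\begin{equation}\label{zdrift}
q|z|^{q-2}\Big(\langle Dz,z\rangle+\frac{q-1}2\sum_j|R_jy+T_jz|^2\Big)\le-\kappa|z|^q+C|y|^q.
\end{equation}
Since $\Omega$ is skew-symmetric, the drift of $|y|^q$ is at most $C\delta^2(|y|^q+|z|^q)$. For a large constant $C'$, the drift of $|y|^q+C'\delta^2|z|^q$ is thus at most $C\delta^2|y|^q$. Gronwall's lemma gives, for $t\le\delta^{-2}$,
\begin{equation}\label{mom}
\begin{aligned}
\EE|y_t|^q&\le C\big(|y_0|^q+\delta^2|z_0|^q\big),\\
\EE|z_t|^q&\le e^{-\kappa t}|z_0|^q+C\big(|y_0|^q+\delta^2|z_0|^q\big).
\end{aligned}
\end{equation}
We take $H_\eps=h_\eps\big(\Pi+\delta^{-1/2}(1-\Pi)\big)$, so that $G_t$ is the flow in the variables $(y,\delta^{1/2}z)$. The estimate (\ref{mom}) with $q=4$ gives (i). Let $(Y_t,Z_t)$ be the matrix solution of (\ref{yz}) with $Y_0=I$ on $\Ran\Pi$ and $Z_0=0$. The same estimate with $q=2$ gives
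\begin{equation}\label{block}
\EE\|G_{\delta^{-2}}-Y_{\delta^{-2}}\Pi\|^2\le C\delta.
\end{equation}

\subsection{Averaging with a polynomial rate}\label{avg}
In this section, $t\le\delta^{-2}$, and $O(\cdot)$ refers to the norm of $L^8(\PP)$ when it is applied to a random matrix. Set $\eta=\delta^{1/2}+\eps^\gamma$. The process $\hat Y_t=e^{-t\Omega}Y_t$ satisfies
$$d\hat Y=\delta^2N_\eps\hat Y\,dt+\delta\sum_j\Xi_j\,dW_j,\qquad\Xi_j=e^{-t\Omega}\big(P_je^{t\Omega}\hat Y+Q_jZ\big).$$
By (\ref{mom}), $\hat Y$, $Z$ and $\Xi_j$ are bounded in $L^{16}(\PP)$. Divide $[0,\delta^{-2}]$ into intervals $[t_i,t_{i+1}]$ of common length $h\in[\delta^{-1},2\delta^{-1}]$. On such an interval, the Burkholder inequality gives
\begin{equation}\label{freeze}
\hat Y_t-\hat Y_{t_i}=O(\delta^{1/2}).
\end{equation}
Let $Z^i$ be the solution of
$$dZ^i=\bar DZ^i\,dt+\sum_j(\bar R_je^{t\Omega}+\bar T_jZ^i)\,dW_j,\qquad Z^i_{t_i}=0,$$
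and set $K^i_j(t)=e^{-t\Omega}(\bar P_je^{t\Omega}+\bar Q_jZ^i_t)$. These processes have bounded moments of order $16$ and are independent of the past at time $t_i$. The difference $U=Z-Z^i\hat Y_{t_i}$ solves
$$dU=\big(\bar DU+O(\eta)\big)dt+\sum_j\big(\bar T_jU+O(\eta)\big)dW_j,\qquad U_{t_i}=O(1),$$
by (\ref{graded}) and (\ref{freeze}). Arguing as in (\ref{zdrift}), we get $U_t=O(\eta+e^{-\kappa(t-t_i)/8})$, and therefore
\begin{equation}\label{Xi}
\Xi_j(t)=K^i_j(t)\hat Y_{t_i}+O\big(\eta+e^{-\kappa(t-t_i)/8}\big).
\end{equation}
Iterating Duhamel's formula writes $K^i_j(t)$ as a finite sum of iterated It\^o integrals. Their kernels are the operators $e^{-t\Omega}E_{\mathbf j}(\mathbf t)e^{t\Omega}$ with $j_1=j$, restricted to those $\mathbf t$ whose coordinates have sum at most $t-t_i$. By the It\^o isometry, $\sum_j\EE K^i_j(t)^{\otimes2}$ differs from the trigonometric polynomial averaged in (\ref{cov}) by a term which decays exponentially in $t-t_i$. Hence, uniformly in $i$,
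\begin{equation}\label{mean}
\frac1h\int_{t_i}^{t_{i+1}}\sum_j\EE K^i_j(t)^{\otimes2}\,dt=\mathcal C+O(\delta).
\end{equation}

Let $f$ be a smooth function on the matrices of $\Ran\Pi$, with bounded derivatives and with $\|f\|_{C^4}\le1$. Set $\varphi(t,Y)=\EE f(\Gamma_{1-t}Y)$. The derivatives of $\varphi$ in $Y$ up to order four are bounded by $C$, and
$$\partial_t\varphi+\varphi'(\bar NY)+\frac12\sum_\ell\varphi''(C_\ell Y,C_\ell Y)=0.$$
In particular $\|\partial_t\varphi''\|\le C(1+\|Y\|^2)$. It\^o's formula for $\varphi(\delta^2t,\hat Y_t)$ shows that $\EE f(\hat Y_{\delta^{-2}})-\EE f(\Gamma_1)$ is equal to
\begin{equation}\label{weak}
\delta^2\,\EE\int_0^{\delta^{-2}}\Big(\varphi'\big((N_\eps-\bar N)\hat Y\big)+\frac12\sum_j\varphi''(\Xi_j,\Xi_j)-\frac12\sum_\ell\varphi''(C_\ell\hat Y,C_\ell\hat Y)\Big)dt.
\end{equation}
The first term contributes $O(\eps^\gamma)$. In the other two we replace, on $[t_i,t_{i+1}]$, the Hessian $\varphi''$ by its value at $(\delta^2t_i,\hat Y_{t_i})$, the matrix $\hat Y_t$ by $\hat Y_{t_i}$, and $\Xi_j$ by $K^i_j\hat Y_{t_i}$. By (\ref{freeze}), (\ref{Xi}) and H\"older's inequality, the total error is $O(\eta)$. After conditioning on the past at time $t_i$, what remains is $O(\delta)$ by (\ref{mean}). We have proved that
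$$|\EE f(\hat Y_{\delta^{-2}})-\EE f(\Gamma_1)|\le C\eta\|f\|_{C^4}.$$
Let $E$ be a Borel set and $E^\rho$ its $\rho$-neighborhood, with $\rho<1$. By mollification, there is $f$ with $\mathbf 1_E\le f\le\mathbf 1_{E^\rho}$ and $\|f\|_{C^4}\le C\rho^{-4}$. Choosing $\rho=\eta^{1/5}$, we find
$$\PP(\hat Y_{\delta^{-2}}\in E)\le\PP(\Gamma_1\in E^{\rho})+C\rho.$$
By (D), the two matrices can be coupled so as to be $C\rho$-close outside an event of probability $C\rho$. Since $Y_{\delta^{-2}}=O\hat Y_{\delta^{-2}}$, this and (\ref{block}) give (ii) for $\beta$ small enough.

\subsection{The lower tail}
Start (\ref{yz}) from $|y_0|=1$ and $z_0=0$, so that $\|G_t\|\ge|y_t|$. Let $\varrho=|z|/|y|$, and let $t_*$ be the first time at which $\varrho=\delta^{-1/2}$. Up to $t_*$ we have $y\neq0$, because the flow is invertible. On this interval, the drift of $\log|y|$ and the derivative of its quadratic variation are bounded in absolute value by $C\delta^2(1+\varrho^2)$, which is at most $C\delta$. By (\ref{zdrift}) and It\^o's product rule, the drift of $\varrho^{16}$ is at most
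$$-\kappa\varrho^{16}+C+C\delta^{1/2}(1+\varrho^{16})\le-\frac\kappa2\varrho^{16}+C.$$
It follows that
$$\EE\varrho_{t\wedge t_*}^{16}+\frac\kappa2\,\EE\int_0^{t\wedge t_*}\varrho^{16}\le Ct.$$
Take $t=L\delta^{-2}\le\delta^{-5/2}$. The first term shows that $\PP(t_*\le t)\le Ct\delta^8$. The second one shows that $\xi=\big|\log|y_{t\wedge t_*}|\big|$ satisfies
$$\EE\xi^2\le C(\delta^4t^2+\delta^2t)\le CL^2.$$
Set $\xi'=\mathbf 1_{t_*\le t}\log^+\|G_t^{-1}\|$. Then $\log^-\|G_t\|\le\xi+\xi'$. By (\ref{crude}) and the polynomial bound on $\|H_\eps\|\|H_\eps^{-1}\|$, we have $\EE\xi'\le Ct(t\delta^8)^{1/2}\le C\delta^{1/4}$. This proves (iii), and completes the proof of Proposition~\ref{prop}.~$\Box$

\subsection{The Stratonovich correction}\label{stratrem}
When $\Pi=I$, the additional drift $\frac12\delta^2\sum P_j^2y$ does not affect (\ref{mom}), (\ref{freeze}) or the bounds on $\log|y|$. The matrix $\sum_je^{-t\Omega}\bar P_j^2e^{t\Omega}$ is a trigonometric polynomial whose mean is the image of $\mathcal C$ under $X\otimes X'\mapsto XX'$, namely $\sum C_\ell^2$. If $\Gamma$ denotes the Stratonovich solution of (\ref{limit}), the integrand in (\ref{weak}) acquires the term
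$$\frac12\,\varphi'\Big(\Big(\sum_je^{-t\Omega}P_j^2e^{t\Omega}-\sum_\ell C_\ell^2\Big)\hat Y\Big).$$
Freezing $\varphi'$ and $\hat Y$ on each interval $[t_i,t_{i+1}]$ shows that its contribution is $O(\eta)$. The rest of the proof is unchanged.

\section{Appendix}

\subsection{Classical results}\label{classical}
We have used, or shall use below, the following statements.

\smallskip
\noindent(A) (Procesi \cite{Pr}, Razmyslov \cite{Ra}.) The trace of a monomial in real $n\times n$ matrices is a universal polynomial in the traces of the monomials of length at most $n^2$. This polynomial can be taken homogeneous in each matrix, with the same degrees as the given monomial.

\smallskip
\noindent(B) (Furstenberg--Kifer \cite{FK}.) For independent and identically distributed block triangular invertible matrices $X$ with $\EE\log^+\|X^{\pm1}\|<\infty$, the top exponent is the largest of the top exponents of the diagonal blocks.

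\smallskip
\noindent(C) (Furstenberg \cite{Fu}.) Consider a law on $SL_d(\rr)$ with $\EE\log\|X\|<\infty$. If the closed group generated by its support is not compact and has no reducible subgroup of finite index, then the top exponent is positive.

\smallskip
\noindent(D) (Strassen \cite{St}.) If two random vectors satisfy $\PP(X\in E)\le\PP(X'\in E^\rho)+\rho$ for all Borel sets $E$, then they can be coupled so that $\PP(|X-X'|>\rho)\le\rho$.

\smallskip
\noindent(E) (See \cite{CCW}.) If $l\ge1$ and $f$ is a real function with $|f^{(l)}|\ge1$ on an interval, then the subset of this interval where $|f|\le a$ has measure at most $C_la^{1/l}$.

\subsection{Some technical lemmas}
The first lemma is a finite time version of a perturbation theorem of D.~Ruelle \cite{Ru}. We include a direct proof.

\begin{lemma}\label{pert}
Let $X_1,X_2,\dots$ be independent copies of $\Gamma_1\Pi$, and let $a>0$. For each $L$, let $X'_1,\dots,X'_L$ be random matrices such that $\max_{i\le L}\|X'_i-X_i\|\le e^{-aL}$ with probability tending to one. Then $L^{-1}\log\|X'_L\cdots X'_1\|\to c_1$ in probability.
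\end{lemma}

\noindent\textit{Proof of Lemma~\ref{pert}.}
Fix $0<\nu<a/5$, and choose $l$ such that
$$c_1\le l^{-1}\EE\log\|X_l\cdots X_1\|\le c_1+\nu/2.$$
We apply the strong law of large numbers to the logarithms of the norms of consecutive blocks of length $l$, and we use that $\max_{i\le L}\log^+\|X_i\|=o(L)$ almost surely. With probability tending to one, we obtain
$$\|X_{i'}\cdots X_{i+1}\|\le e^{c_1(i'-i)+\nu L},\qquad0\le i\le i'\le L,$$
and also $\|X_L\cdots X_1\|\ge e^{(c_1-\nu)L}$. Expand $X'_L\cdots X'_1$ in the differences $X'_i-X_i$. There are at most $L^k$ terms containing $k$ differences, and each of them contains $k+1$ products as above, of total length $L-k$. For large $L$, this gives
$$\|X'_L\cdots X'_1-X_L\cdots X_1\|\le e^{(c_1+\nu)L}\sum_{k\ge1}\big(Le^{-c_1}e^{(\nu-a)L}\big)^k\le e^{(c_1-2\nu)L}.$$
The norms of the two products are thus within a factor $2$ of each other.~$\Box$

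\begin{lemma}\label{small}
Assume that $A,B_1,\dots,B_m$ act irreducibly. Let $\theta=\sigma^2$, where $\sigma$ is uniform on $[1,1+\eps]$ and independent of $W$. For each $p>0$, there exists $M>0$ such that, for all small $\eps$ and all unit vectors $u,x$,
$$\PP\big(|\langle u,g_\theta x\rangle|\le\eps^M\big)\le\eps^p.$$
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{small}.}
Given a step function $v:[0,1]\to\rr^m$ and parameters $(\sigma,\zeta)\in\rr^2$, we solve
$$dk_t=\Big(\sigma^2A+\zeta\sum_jv_j(t)B_j\Big)k_t\,dt+\eps\sigma\sum_jB_jk_t\,dW_j,\qquad k_0=I,$$
and we set $f_\eps(\sigma,\zeta)=\langle u,k_1x\rangle$. By Brownian scaling, $f_\eps(\sigma,0)$ has the law of $\langle u,g_{\sigma^2}x\rangle$. The function $f_0$ is deterministic and entire. If it vanished identically for every $v$, then $u$ would be orthogonal to all the vectors
$$e^{t_1(A+\sum v_{1j}B_j)}\cdots e^{t_i(A+\sum v_{ij}B_j)}x,\qquad t_1,\dots,t_i>0.$$
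By differentiation, $u$ would be orthogonal to $\mathcal Ax=\rr^n$, which is impossible. There are thus a step function $v$, a direction $e\in\rr^2$ and an integer $l\ge0$ such that $\partial_e^lf_0(1,0)\ne0$. By compactness of the set of pairs $(u,x)$, finitely many triples $(v,e,l)$ suffice, and we may assume that $|\partial_e^lf_0|\ge2a_0>0$ on a fixed square $\Sigma$ centered at $(1,0)$.

The function $f_\eps$ has a smooth version. Differentiating the equation with respect to the parameters and using the Sobolev embedding, we see that $\|f_\eps-f_0\|_{C^l(\Sigma)}$ is $O(\eps)$ in every $L^q(\PP)$. Outside an event of probability $O(\eps^{2p+1})$, we therefore have $|\partial_e^lf_\eps|\ge a_0$ on $\Sigma$. In that case the set $\{|f_\eps|\le\eps^M\}\cap\Sigma$ is empty if $l=0$, and otherwise has area $O(\eps^{M/l})$, by (E) applied on the lines parallel to $e$.

For $a\in[0,1]$, the shift $dW_j\mapsto dW_j+av_j\,dt$ changes $f_\eps(\sigma,0)$ into $f_\eps(\sigma,\eps\sigma a)$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for fixed $\sigma$,
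$$\PP\big(|f_\eps(\sigma,0)|\le\eps^M\big)^2\le C\,\PP\big(|f_\eps(\sigma,\eps\sigma a)|\le\eps^M\big).$$
We average over $\sigma\in[1,1+\eps]$ and $a\in[0,1]$. The point $(\sigma,\eps\sigma a)$ lies in $\Sigma$ and has a density bounded by $\eps^{-2}$. By Jensen's inequality,
$$\PP\big(|\langle u,g_\theta x\rangle|\le\eps^M\big)^2\le C\big(\eps^{2p+1}+\eps^{M/\max(l,1)-2}\big).$$
It remains to take $M$ large.~$\Box$

\begin{lemma}\label{furst}
Let $X_0,\dots,X_r$ be traceless real matrices which act irreducibly and generate an unbounded connected Lie group. Then the Stratonovich system $dk=X_0k\,dt+\sum_{i\ge1}X_ik\circ dW_i$ has a positive top Lyapunov exponent.
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{furst}.}
Let $\theta$ be uniform on $[0,1]$ and independent of $W$. The solution stays in the group of the statement. By the support theorem \cite{SV}, the support of $k_\theta$ contains the matrices $e^{t(X_0+\sum v_iX_i)}$, for $t\in[0,1]$ and $v\in\rr^r$. The closed group generated by this support is therefore the closure of the group of the statement. It is connected, irreducible and not compact. A subspace invariant under a subgroup of finite index has a finite orbit, so it is invariant under the whole group. We conclude by (C).~$\Box$

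\end{document}
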